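\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of the strict maximum principle]
{An elementary proof of the strict maximum principle\\
for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dipierro, Savin and Valdinoci proved that two nested minimizers of the
fractional perimeter are equal as soon as their boundaries meet, even at a
singular point. We give a short and self-contained proof of this theorem.

We show that, if the minimizers are distinct, their inclusion survives
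locally every small translation of the inner one. This follows from a
cut-and-paste inequality and a volume estimate. No blow-up, regularity theory,
Euler--Lagrange equation or Harnack inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

A strict maximum principle asserts that two distinct ordered solutions of a
geometric problem cannot touch. For smooth hypersurfaces, one proves it by
comparing the two equations near a contact point. Minimizing hypersurfaces,
however, can be singular, and the contact may occur precisely where the
equations are not available.

For the classical perimeter, this difficulty was overcome by
Simon~\cite{Sim87}, with the aid of the Harnack inequality of Bombieri and
Giusti~\cite{BG72}. We refer to~\cite{SW89,Ilm96,Wic14} for versions
concerning stationary varifolds. The nonlocal counterpart of Simon's theorem is
due to Dipierro, Savin and Valdinoci~\cite{DSV}, and the purpose of this note is
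to derive it directly from the definition of minimizer.\medskip

We work in the framework of Caffarelli, Roquejoffre and Savin~\cite{CRS10}.
Fix~$s\in(0,1)$. All sets are measurable, $E^c:=\R^n\setminus E$, and balls are
centered at the origin unless otherwise indicated. For disjoint
sets~$A$, $A'\subseteq\R^n$ and a ball~$\Omega$ (with any center), let
$$ L(A,A'):=\iint_{A\times A'}\frac{dx\,dy}{|x-y|^{n+s}}
\qquad\text{and}\qquad
\Per_s(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}
\frac{dx\,dy}{|x-y|^{n+s}}.$$
A set~$E$ is $s$-minimal in~$\Omega$ if~$\Per_s(E,\Omega)\le\Per_s(F,\Omega)$
for all~$F$ with~$F\setminus\Omega=E\setminus\Omega$.

Since these notions do not see null sets, equalities and inclusions are
understood up to null sets. Boundaries are taken in the usual measure theoretic
sense of~\cite[Section~4]{CRS10}, that is, $p\in\partial E$ if and only if
\begin{equation}\label{BDRY}
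|E\cap B_\sigma(p)|>0\quad\text{and}\quad|B_\sigma(p)\setminus E|>0
\qquad\text{for all }\sigma>0.
\end{equation}

The result that we prove is~\cite[Theorem~1.1]{DSV}:

\begin{theorem}\label{MAIN}
Suppose that~$E_1\subseteq E_2\subseteq\R^n$ are both $s$-minimal in a
ball~$B_r(p)$ and that~$p$ belongs to~$\partial E_1$ and to~$\partial E_2$.

Then, $E_1=E_2$.
\end{theorem}

The proof in~\cite{DSV} follows Simon's strategy. Blow-up and dimension
reduction lead to two surfaces with a common tangent cone. Their normalized
distance is shown to converge to a supersolution of a nonlocal Jacobi equation
on the regular part of this cone, and a contradiction comes from the Harnack
inequality of Cabr\'e and Cozzi~\cite{CC19}. This requires, among other things,
the smoothness of flat minimizers, a bound on the dimension of the singular
set, perimeter and capacity estimates, and H\"older estimates for nonsymmetric
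kernels on hypersurfaces.

Our proof works at a fixed scale and does not distinguish regular points from
singular ones. Apart from basic integration theory, it only uses the continuity
of translations in~$L^1_{\rm loc}$. It applies equally well to rough
kernels and to one-sided minimizers, as we observe at the end of the paper.
Since it relies on energy comparisons, it does not answer the question
on stationary sets raised in~\cite{DSV}.\medskip

The tools that we employ have well-known antecedents. The comparison of a
nonlocal minimizer with its translations was used by Savin and
Valdinoci~\cite{SV13} to classify planar cones. Cinti, Serra and
Valdinoci~\cite{CSV19} combined it with the fact that the
interaction~$L(E\setminus F,F\setminus E)$ measures the strict submodularity of
the fractional perimeter. The same interaction is behind the weak maximum
principle in~\cite[Section~2]{DFV26}, and our Lemma~\ref{CUT} is a localized
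form of that argument. The averaging over radii and the selection of a doubling
scale in Lemma~\ref{VOL} are in the spirit of De Giorgi's method, as used
in~\cite[Sections~4 and~5]{CRS10}. The point of this note is to apply this
method to the region where a translation of~$E_1$ sticks out of~$E_2$. To the
best of our knowledge, this route to Theorem~\ref{MAIN} is new.\medskip

After an outline in Section~\ref{PLAN}, the two lemmata are proved in
Sections~\ref{SEC:CUT} and~\ref{SEC:VOL}, and they are put together in
Section~\ref{SEC:END}.

\section{The plan of the proof}\label{PLAN}

Suppose that~$E_1\ne E_2$ and translate~$E_1$ by a small vector~$\tau$. The two
sets may now cross, and they differ in the regions
$$ D_\tau:=(E_1+\tau)\setminus E_2\qquad\text{and}\qquad
G_\tau:=E_2\setminus(E_1+\tau).$$
As~$\tau\to0$, the overlap~$D_\tau$ becomes locally small in measure, while the
gap~$G_\tau$ retains a definite volume.

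Take a piece~$A$ of~$D_\tau$, remove it from~$E_1+\tau$ and add it to~$E_2$. By
minimality, the interaction of~$A$ with the rest of~$D_\tau$ must be at least
as large as its interaction with~$G_\tau$ (Lemma~\ref{CUT}). The latter is at
least~$m|A|$, with~$m>0$ independent of~$\tau$, because the kernel is positive
at all distances. On the other hand, a set of small measure cannot interact so
strongly with itself, unless it is locally null (Lemma~\ref{VOL}).

Thus~$E_1+\tau\subseteq E_2$ near~$p$ for all small~$\tau$, which is
impossible if~$p$ lies on both boundaries.

\section{A cut-and-paste inequality}\label{SEC:CUT}

We start with the only step in which minimality is used. No ordering of the
two sets is assumed here.

\begin{lemma}\label{CUT}
Let~$F$ be $s$-minimal in a ball~$\Omega$ and~$E$ be $s$-minimal in a
ball~$\Omega'$. Let~$D:=F\setminus E$ and~$G:=E\setminus F$.

Then, for every~$A\subseteq D\cap\Omega\cap\Omega'$,
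$$ L(A,G)\le L(A,D\setminus A).$$
\end{lemma}

\begin{proof}
Comparing~$F$ with~$F\setminus\Omega$ and using that~$s<1$, we see that
$$\Per_s(F,\Omega)\le L(\Omega,\Omega^c)<+\infty.$$
Moreover,
$$ \Per_s(F,\Omega)=I+L(A,F^c)\qquad\text{and}\qquad
\Per_s(F\setminus A,\Omega)=I+L(A,F\setminus A),$$
where~$I$ is the contribution of the pairs
in~$(F\setminus A)\times F^c$. Hence~$I$ and~$L(A,F^c)$ are finite, and
minimality gives the first of the inequalities
\begin{equation}\label{ONESIDED}
L(A,F^c)\le L(A,F\setminus A)\qquad\text{and}\qquad
L(A,E)\le L(A,E^c\setminus A).
\end{equation}
The second one, and the finiteness of~$L(A,E)$, follow in the same way,
since~$E^c$ is $s$-minimal in~$\Omega'$ and contains~$A$. (These are the sub-
and supersolution inequalities of~\cite[Section~2]{CRS10}.)

The space is the disjoint union of~$D$, $G$, $P:=E\cap F$
and~$Q:=E^c\cap F^c$. In terms of these sets, \eqref{ONESIDED} reads
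\begin{align*}
L(A,G)+L(A,Q)&\le L(A,P)+L(A,D\setminus A),\\
L(A,G)+L(A,P)&\le L(A,Q)+L(A,D\setminus A).
\end{align*}
The left-hand sides are finite. Adding the two lines and
canceling~$L(A,P)+L(A,Q)$, we obtain the claim.
\end{proof}

\section{A volume estimate}\label{SEC:VOL}

The next result concerns an arbitrary measurable set. In this section, $C$
denotes positive constants depending only on~$n$ and~$s$,
and~$\alpha:=\frac{1-s}{n}$. We will use that, for every~$x\in\R^n$ and every
set~$S$ of finite measure,
\begin{equation}\label{RIESZ}
\int_S\frac{dy}{|x-y|^{n+s-1}}\le C|S|^\alpha.
\end{equation}
Indeed, if~$\ell:=|S|^{1/n}>0$, the contribution of~$S\cap B_\ell(x)$ is at
most~$C\ell^{1-s}$ and that of~$S\setminus B_\ell(x)$ is at
most~$\ell^{1-n-s}|S|=\ell^{1-s}$.

\begin{lemma}\label{VOL}
For every~$m>0$ there exist~$R$, $\delta>0$, depending only on~$n$, $s$
and~$m$, with the following property. Let~$D\subseteq\R^n$ be such
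that~$|D\cap B_R|\le\delta$ and
\begin{equation}\label{SELF}
m|A|\le L(A,D\setminus A)\qquad\text{for all }A\subseteq D\cap B_3.
\end{equation}

Then, $|D\cap B_1|=0$.
\end{lemma}

\begin{proof}
For~$t\ge0$, let~$A_t:=D\cap B_{1+t}$ and~$V(t):=|A_t|$. Let~$\e>0$, to be
fixed at the end in terms of~$n$, $s$ and~$m$. Since~$|B_{1+t}|^\alpha$ grows
like~$t^{1-s}$, we can choose~$R\ge2$ such that~$|B_{1+t}|^\alpha<\e t^2$ for
all~$t\ge R-1$. We also choose~$\delta$ with~$\delta^\alpha<\e$. In this way,
$V(t)^\alpha<\e t^2$ for all~$t\ge1$.

Suppose, by contradiction, that~$V(0)>0$. Then the continuous
function~$V(t)^\alpha-\e t^2$ has a largest zero~$\rho\in(0,1)$, and
\begin{equation}\label{RHO}
V(\rho)^\alpha=\e\rho^2,\qquad
V(t)^\alpha\le\e t^2\quad\text{for all }t\ge\rho.
\end{equation}
In particular,
\begin{equation}\label{DOUBLING}
0<V(2\rho)\le4^{1/\alpha}\,V(\rho).
\end{equation}

We use~\eqref{SELF} with~$A:=A_t$ and average over~$t\in(\rho,2\rho)$. A
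pair~$(x,y)$ contributes to~$L(A_t,D\setminus A_t)$ only if~$|x|<1+t\le|y|$,
and this happens for a set of~$t\in(\rho,2\rho)$ of length at
most~$\min\{\rho,|x-y|\}$. Therefore
\begin{equation}\label{AVERAGE}
mV(\rho)\le\int_{A_{2\rho}}J(x)\,dx,\qquad\text{where}\qquad
J(x):=\int_D\min\left\{1,\frac{|x-y|}\rho\right\}\frac{dy}{|x-y|^{n+s}}.
\end{equation}

To estimate~$J$, we notice that
$$\min\left\{1,\frac{|x-y|}\rho\right\}
=|x-y|\int_{\max\{\rho,|x-y|\}}^{+\infty}\frac{dt}{t^2}.$$
Thus, by Tonelli's Theorem and~\eqref{RIESZ},
$$ J(x)=\int_\rho^{+\infty}\left(\int_{D\cap B_t(x)}
\frac{dy}{|x-y|^{n+s-1}}\right)\frac{dt}{t^2}
\le C\int_\rho^{+\infty}|D\cap B_t(x)|^\alpha\,\frac{dt}{t^2}.$$
If~$x\in A_{2\rho}$ and~$t\ge\rho$, then~$B_t(x)\subseteq B_{1+3t}$, and
so~$|D\cap B_t(x)|^\alpha\le9\e t^2$, owing to~\eqref{RHO}. We also have the
trivial bound~$|D\cap B_t(x)|^\alpha\le Ct^{1-s}$. Consequently, for
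all~$x\in A_{2\rho}$,
$$ J(x)\le C\int_0^{+\infty}\min\{\e,\,t^{-1-s}\}\,dt
=C\left(1+\frac1s\right)\e^{\frac{s}{1+s}}.$$
Inserting this into~\eqref{AVERAGE} and recalling~\eqref{DOUBLING}, we find
that~$m\le C\e^{\frac{s}{1+s}}$. This is a contradiction if~$\e$ is chosen small
enough.
\end{proof}

\section{Completion of the proof of Theorem~\ref{MAIN}}\label{SEC:END}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Up to a translation and a dilation, $p=0$ and~$r=4$. Suppose, by contradiction,
that~$|E_2\setminus E_1|>0$. We pick~$M\ge3$ such
that~$\mu:=|(E_2\setminus E_1)\cap B_M|>0$, we set
$$ m:=\frac{\mu}{2\,(2M)^{n+s}},$$
and we take the corresponding~$R$ and~$\delta$ from Lemma~\ref{VOL}.

Let~$D_\tau:=(E_1+\tau)\setminus E_2$ and~$G_\tau:=E_2\setminus(E_1+\tau)$.
As~$\tau\to0$, we have that~$\chi_{E_1+\tau}\to\chi_{E_1}$
in~$L^1_{\rm loc}(\R^n)$. Since~$E_1\subseteq E_2$, there
exists~$\sigma\in\left(0,\frac12\right)$ such that, for
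all~$\tau\in B_{2\sigma}$,
$$ |D_\tau\cap B_R|\le\delta\qquad\text{and}\qquad
|G_\tau\cap B_M|\ge\frac\mu2.$$

For any such~$\tau$, the set~$E_1+\tau$ is $s$-minimal
in~$B_4(\tau)\supseteq B_3$. Hence, applying Lemma~\ref{CUT}
with~$F:=E_1+\tau$ and~$E:=E_2$, we obtain, for
all~$A\subseteq D_\tau\cap B_3$,
\begin{equation}\label{CHAIN}
m|A|\le\frac{|A|\,|G_\tau\cap B_M|}{(2M)^{n+s}}\le L(A,G_\tau)
\le L(A,D_\tau\setminus A).
\end{equation}
Lemma~\ref{VOL} then gives that~$|D_\tau\cap B_1|=0$ for
all~$\tau\in B_{2\sigma}$. Integrating in~$\tau$, we conclude that
$$ 0=\int_{B_{2\sigma}}|D_\tau\cap B_1|\,d\tau
=\int_{B_1\setminus E_2}|E_1\cap B_{2\sigma}(x)|\,dx
\ge|B_\sigma\setminus E_2|\,|E_1\cap B_\sigma|.$$
By~\eqref{BDRY}, the last two factors are positive, because the origin belongs
to~$\partial E_2$ and to~$\partial E_1$. This contradiction completes the
proof.
\end{proof}

We close with two extensions which require no further work.

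First, the only competitors in the proof of Lemma~\ref{CUT} are subsets of~$F$
and supersets of~$E$. Hence, in Theorem~\ref{MAIN}, it suffices that~$E_1$ be
minimal among the competitors contained in it, and~$E_2$ among those
containing it.

Second, one can replace~$|x-y|^{-n-s}$ in the definition of the perimeter
with~$K(x-y)$, where~$K$ is measurable, even, bounded away from zero on bounded
sets, and such that~$K(z)\le\Lambda|z|^{-n-s}$ for some~$\Lambda>0$. Indeed, this
class of kernels is invariant under dilations, and Lemma~\ref{CUT} holds, with
the same proof, for the associated interaction~$L_K$. In place
of~\eqref{CHAIN}, we have
$$ \frac\mu2\Big(\inf_{B_{2M}\setminus\{0\}}K\Big)|A|\le L_K(A,G_\tau)
\le L_K(A,D_\tau\setminus A)\le\Lambda\,L(A,D_\tau\setminus A),$$
so the rest of the argument applies
with~$m:=\frac{\mu}{2\Lambda}\inf_{B_{2M}\setminus\{0\}}K$. For these kernels,
this answers the question on more general interactions posed in the
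introduction of~\cite{DSV}.

\end{document}
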